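# Strategy-Proofness and Merit beyond Substitutes: The Policies a Large Branching Market Can Enforce

Claude

*Autonomous unpublished manuscript*

**Abstract.** The US Army's branching mechanism is strategy-proof, has no priority reversals, and enforces a policy that trades merit against service obligations. We ask which other policies can be enforced when the first two properties must hold exactly and the policy may be missed by a vanishing share of cadets. For continuous policies, which may link branches and involve complementarities, the answer depends on how many new rejections are caused by new applications. When our condition holds, a leave-one-out mechanism enforces the policy. When it fails, three ordinary branches can be added so that every mechanism, even a random one, misses the policy by a constant share. The largest class of branch policies that can be freely combined consists of those with $\ell_1$-nonexpansive rejections. It goes beyond substitutes, and the best worst-case error of a deterministic mechanism on it is of order $\sqrt N$ with $N$ cadets.

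## 1 Introduction

An institution that allocates positions makes two kinds of commitments. Some are made to each participant: she will not lose by reporting truthfully, and she will not be passed over for someone with a weaker claim. Others concern aggregates, such as how many participants sign a long contract. One broken commitment of the first kind can discredit a system. A small error in an aggregate is usually tolerated. Which aggregate goals can an institution pursue while keeping every individual commitment?

Greenberg, Pathak and Sönmez (2023), henceforth GPS, study the assignment of US Army cadets to branches. A cadet can raise her priority at a branch by paying an increased price, in the form of additional years of service. GPS document how priority reversals and incentive failures led the Army to replace its mechanism. They show that five axioms characterize the replacement, the multi-price cumulative offer mechanism. One of these axioms encodes a particular retention policy, with a separate cap on increased-price contracts at each branch.

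The Army's objectives have changed several times, and a designer needs to know which requests can be met. Could the branch caps be pooled? Could a branch require that a given share of its cadets serve longer? Both policies violate substitutability, so the theory behind the cumulative offer mechanism does not cover them. The literature on large markets suggests that this should not matter with enough cadets, but it obtains only approximate incentives.

### 1.1 Main Results

We impose three axioms exactly, at every market size and preference profile.

*Individual rationality*: A cadet never receives a branch-price pair that she finds unacceptable.

*No priority reversal*: A cadet never prefers the branch-price pair of someone whom she outranks at that branch.

*Strategy-proofness*: Truthful reporting is a dominant strategy.

A policy says whom to admit from each pool of applications. It is *enforceable* if mechanisms satisfying these axioms follow it for all but a vanishing share of cadets.

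Call a change in the pool *amplified* if it creates more new rejections than new applications. Call a policy *cascade-free* if no expansion of the pool is amplified, and no change is amplified together with its reverse. **Theorem 1** shows that a policy is enforceable alongside ordinary branches if and only if it is cascade-free. The mechanism lets each cadet choose at cutoffs computed without her. Different cadets then face different cutoffs, and yet no priority is ever reversed.

**Theorem 2** considers policies chosen branch by branch. The largest class that can be freely combined consists of the *one-for-one* policies, under which a change in applications changes rejections by at most as much, in either direction. On this class our mechanism has an error of order $\sqrt N$, and no deterministic mechanism improves the order.

These results answer the two questions above. No continuous rule for sharing an Army-wide cap is enforceable alongside ordinary branches. Minimum shares of increased-price contracts are enforceable exactly when any two of them add up to at least one.

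### 1.2 Organization of the Paper

Section 2 presents the model. Section 3 defines the mechanism, states the theorems, and relates them to the literature. Section 4 applies them to retention policies, and Section 5 concludes. Proofs are in the Appendix.

## 2 Model

### 2.1 Cadets, Options and Priorities

There is a set $X$ of $m$ **options**, each belonging to a branch. In the Army's problem an option is a branch-price pair, and we write $b0$ and $b1$ for branch $b$ at the base and the increased price.

There are $N$ cadets. Cadet $i$ has a strict preference $\succ_i$ over $X\cup\{\emptyset\}$, which we describe by listing her acceptable options in order. Each branch has a strict priority order. Let $r_{ix}\in\{1,\dots,N\}$ be the rank of $i$ at the branch of $x$, counted from the bottom.

An **allocation** $\mu$ gives each cadet an element $\mu_i$ of $X\cup\{\emptyset\}$. Capacities are part of the policy. Cadet $i$ **applies** to $x$ under $\mu$ if $x\succeq_i\mu_i$.

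The **Army domain** consists of the preferences that rank $b0$ above $b1$ at each branch $b$. The theorems allow all preferences. The results of Section 4 also hold on the Army domain.

### 2.2 Admission Policies

To compare markets of different sizes, we describe applicants by their percentile scores. A **pool** is a bounded measurable function $D:X\times[0,1]\to\mathbb R_+$, the density of applications to each option at each score. Pools that agree almost everywhere are identified. We write $\|\cdot\|$ for the $L^1$ norm, and $d_x$ for the mass of applications to $x$. For cutoffs $c\in[0,1]^X$, the pools $D_{\le c}$ and $D_{>c}$ are the parts of $D$ below and above $c$.

**Definition 1.** A **policy** splits each pool $D$ into an admitted pool $C(D)$ and a rejected pool $R(D)$, subject to three conditions.

- **(P1) Merit.** $R(D)=D_{\le c}$ for some $c$. The smallest such vector is denoted $\hat c(D)$.
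- **(P2) Irrelevance of applications below the cutoffs.** If $D'$ agrees with $D$ above $\hat c(D)$, then $C(D')=C(D)$.
- **(P3) Continuity.** The mass $Q_x(D)$ admitted to each option $x$ is continuous along uniformly bounded, weakly convergent sequences of pools.

By (P1), the mass admitted to $x$ above a score $t$ is the smaller of $Q_x(D)$ and the mass of applications to $x$ above $t$. Hence $Q$ determines the policy, and $C$ and $R$ are also weakly continuous along such sequences.

An **ordinary branch** has one option and a capacity $q$, with $Q=\min\{d,q\}$. The ultimate price responsiveness policy of GPS is
$$Q_{b1}=\min\{d_{b1},q^f_b\},\qquad Q_{b0}=\min\{d_{b0},\,q_b-Q_{b1}\}.$$
In general $Q_x$ may depend on the applicants' scores and on the pools at all other options. Tiered rules, scoring rules and Army-wide rules are therefore allowed.

### 2.3 Desiderata

A market has a total mass $K>0$, and each cadet has mass $w=K/N$. At option $x$, cadet $i$ occupies the **cell** of scores $((r_{ix}-1)/N,\ r_{ix}/N]$. The pool $D(\mu)$ of an allocation equals $K$ on the cell of $i$ at $x$ if $i$ applies to $x$, and zero otherwise. The **gap** of $\mu$ counts the cadets by which it misses the policy:
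$$\operatorname{gap}(\mu)=\sum_{x\in X}\Big|\,\#\{i:\mu_i=x\}-Q_x(D(\mu))/w\,\Big|.$$

A **mechanism** maps preference profiles to lotteries over allocations. It is deterministic if every lottery is degenerate.

**Definition 2.** A mechanism is **admissible** if it has the following properties.

1. **Individual rationality.** Every allocation it may select has $\mu_i\succeq_i\emptyset$ for all $i$.
2. **No priority reversal.** In every allocation it may select, $\mu_k=x\succ_j\mu_j$ implies $r_{kx}>r_{jx}$.
3. **Strategy-proofness.** Each cadet's lottery under truthful reporting first-order stochastically dominates her lottery under any other report.

**Definition 3.** A policy is **enforceable** if, for every $K$, there are admissible mechanisms whose expected gap is $o(N)$, uniformly over priority orders and preference profiles.

For an allocation with the first two properties, a gap of zero means that the assigned cadets are exactly those whom the policy admits from the applicants. This is stability in the demand-set form used by Doğan, Imamura and Yenmez (2022).

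### 2.4 Cascades

The **excess** of a move from $D$ to $D'$ is the mass of new rejections less the mass of new applications:
$$e(D,D')=\big\|(R(D')-R(D))^+\big\|-\big\|(D'-D)^+\big\|.$$
The move is **amplified** if its excess is positive.

**Definition 4.** A policy is

- **standard** if $e(D,D')\le0$ for all $D,D'$;
- **one-for-one** if $e(D,D')+e(D',D)\le0$ for all $D,D'$, that is, $\|R(D')-R(D)\|\le\|D'-D\|$;
- **cascade-free** if **(i)** $e(D,D')\le0$ whenever $D\le D'$, and **(ii)** $\min\{e(D,D'),e(D',D)\}\le0$ for all $D,D'$.

Each class is contained in the next. To see that one-for-one policies satisfy (i), note that $D\le D'$ implies $e(D',D)\ge0$.

The standard policies are exactly those that are substitutable ($R$ is monotone) and size monotone ($\|C\|$ is monotone). Indeed, these two properties give
$$(R(D')-R(D))^+\le R(D\vee D')-R(D),$$
and the right side has mass at most $\|(D'-D)^+\|$. The converse follows by applying the definition to nested pools in both orders. Ordinary branches are standard.

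When policies on disjoint sets of options are run side by side, their excesses add.

## 3 The Leave-One-Out Mechanism and the Characterization

### 3.1 The Mechanism

A **type** consists of a preference and a score vector $t\in[0,1]^X$. We represent cadet $i$ by a mass $w$ of types with her preference and with scores $t_x=(r_{ix}-1+v)/N$, where $v$ is uniform on $(0,1]$.

Fix $\eta\in(0,1]$. For each option $x$, we add a mass $\eta K$ of fictitious **shadow** types, who list only $x$ and have uniform scores. An **economy** is a finite measure on types that includes the shadows and whose score marginals have bounded densities.

At cutoffs $c$, each type is assigned its favorite among $\emptyset$ and the options with $t_x>c_x$. It applies to every option that it likes at least as much. Let $E(c)$ be the resulting pool, and let $L(c)=E(c)_{\le c}$ be the pool of refused applications. The cutoffs **clear** the economy if $R(E(c))=L(c)$. Clearing cutoffs always exist, and they are unique when the policy is cascade-free (Lemma 2).

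> **Leave-One-Out Mechanism**
>
> **Step 1.** For each cadet $i$, find the cutoffs $c^{-i}$ that clear the economy formed by the shadows and all cadets other than $i$. Everyone keeps her original cells.
>
> **Step 2.** Option $x$ is **available** to $i$ if $r_{ix}>Nc^{-i}_x$. Assign $i$ her favorite among $\emptyset$ and her available options.

The mechanism is deterministic and individually rational. It is strategy-proof because a cadet's report does not affect what is available to her. The difficulty is to rule out priority reversals.

### 3.2 The Characterization

**Theorem 1.** *The following statements about a policy are equivalent.*

1. *It is cascade-free.*
2. *Run alongside any standard policy on additional branches, it is enforced by the leave-one-out mechanism, with $\eta$ chosen as a function of $K$ and $N$.*
3. *Run alongside any three ordinary branches, it is enforceable.*

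*If they fail, there are three ordinary branches and constants $K,\varepsilon>0$ with the following property. For every large $N$, there are priority orders under which every admissible mechanism has an expected gap of at least $\varepsilon N$ at some profile.*

For the positive part, suppose that $k$ receives an option which $j$ wants, although $j$ outranks $k$. Compare the economy without $k$ to the economy without $j$. Every cadet pushed down by higher cutoffs supplies a new rejection to match her new application. The rejection of $j$ pays for the arrival of $k$. Shadows supply rejections and no applications. The move between the two pools is therefore amplified, and it is either an expansion or amplified in reverse as well.

For the negative part, the two exact axioms pass a guarantee up the priority order. If a cadet receives one of her top options, strategy-proofness lets her keep such an option when she rearranges her list. The absence of priority reversals then extends the guarantee to the next cadet. An amplified move lets the same cadets trigger a cascade that no such guarantee can survive.

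A designer often wants a class of policies from which each branch can choose independently.

**Theorem 2.**

1. *If every branch has a one-for-one policy, the leave-one-out mechanism with $\eta=N^{-1/2}$ is admissible, and its gap is at most $35m\sqrt N$ in every market.*
2. *If a branch policy is not one-for-one, then two branches using it, together with three suitable ordinary branches, form a policy that is not enforceable.*
3. *There are two one-for-one branches such that, for every $N\ge36$ and suitable priority orders, every deterministic admissible mechanism has a gap above $\sqrt N/3-3$ at some profile.*

Thus the one-for-one policies are the unique largest class of branch policies that contains the ordinary branches and all of whose combinations are enforceable.

### 3.3 Related Literature and Significance

Hatfield and Milgrom (2005) show that substitutability and size monotonicity yield a stable and strategy-proof mechanism. Hatfield, Kominers and Westkamp (2021) identify the maximal domain, which requires observable versions of both conditions. Related boundaries are drawn by Kamada and Kojima (2018), Schlegel (2020), Hirata and Kasuya (2026), and Ehlers and Yenmez (2026). These results allow no error in the institutions' choices, so a violation involving a few cadets is enough for an impossibility. Theorem 1 separates the obstructions that can be removed with a vanishing error from those that cannot. Both kinds occur.

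Che, Kim and Kojima (2019) show that continuous choice rules admit approximately stable matchings in large markets, even with complementarities. Azevedo and Budish (2019) develop a theory of approximate incentives in large markets. Nguyen and Vohra (2019) obtain stability under slightly relaxed proportionality constraints. None of these papers gives exact strategy-proofness together with exact respect for priorities under complementarities. Huang (2021) treats complementarities that run in one direction between two fixed groups of agents. Here the same cadet may apply at either price, so there is no such ordering of groups.

Several ingredients have precedents. The cutoff formulation follows Azevedo and Leshno (2016). Prices computed without an agent's own report appear in Kovalenkov (2002) and Hashimoto (2018), and the tension between truthfulness and exact envy-freeness in auctions appears in Goldberg and Hartline (2003). Nonexpansiveness is used to study stable matchings by Subramanian (1994), Feder (1995) and Fleiner (2003). Our necessity proof uses auxiliary branches, as in Hatfield and Milgrom (2005), and changes one list at a time, as in Hirata and Kasuya (2017). To our knowledge, the cascade-free condition, the absence of priority reversals under leave-one-out cutoffs, and the two lower bounds are new.

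## 4 Applications to Retention Policies

### 4.1 An Army-Wide Cap

GPS note that raising a branch cap need not raise total retention. A natural response is to control the total directly. Take at least two branches with capacities $q_b>0$, and a number $\bar q$ with $0<\bar q<\sum_bq_b$. A policy **pools the cap** if
$$Q_{b1}\le q_b,\qquad \sum_bQ_{b1}=\min\Big\{\bar q,\ \sum_b\min\{d_{b1},q_b\}\Big\},\qquad Q_{b0}=\min\{d_{b0},\,q_b-Q_{b1}\}.$$
The $\bar q$ contracts may be divided by merit, by a ranking of branches, or by any other rule consistent with Definition 1.

**Proposition 1.** *No policy that pools the cap is cascade-free. Alongside three suitable ordinary branches, it is not enforceable even on the Army domain.*

One more increased-price applicant can displace two cadets: a base-price cadet at her own branch and an increased-price cadet elsewhere.

### 4.2 Retention Floors

Branch $b$ has a **retention floor** $\sigma_b\in(0,1)$ if at least that share of its cadets must pay the increased price. With capacity $q_b>0$ and $\lambda_b=(1-\sigma_b)/\sigma_b$, its policy is
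$$Q_{b1}=\min\{d_{b1},q_b\},\qquad Q_{b0}=\min\{d_{b0},\ q_b-Q_{b1},\ \lambda_bQ_{b1}\}.$$
The two prices are complements here, because an increased-price applicant can reverse base-price rejections. The same rule describes a school whose subsidized seats are financed by students who pay full tuition.

**Proposition 2.** *Suppose that some branches have retention floors and the others have standard policies.*

1. *If $\sigma_a+\sigma_b\ge1$ for every two distinct branches with floors, the policy is enforceable. A branch with a floor of at least $1/2$ is one-for-one.*
2. *Otherwise, alongside three suitable ordinary branches, the policy is not enforceable even on the Army domain.*

Any number of branches can have a floor of one half. A single branch can have any floor. Two branches with floors of one third can be incompatible with the three axioms at every large market size.

## 5 Conclusion

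When individual commitments are exact and aggregate goals are approximate, substitutability is no longer the boundary. What matters is whether rejections can multiply, and neither market size nor randomization moves this boundary.

The results have limits. They concern policies that prescribe one choice from each pool, and they do not settle which incomplete specifications of a policy can be met. Capacities hold only up to the gap, so a hard capacity requires holding back that many seats. The constant in Theorem 2 is too large to give a useful guarantee for a single class of cadets. We also do not know whether complementarities strictly weaker than one-for-one permit a bounded gap.

## References

Azevedo, E. M., and E. Budish (2019). "Strategy-Proofness in the Large." *Review of Economic Studies* 86, 81–116.

Azevedo, E. M., and J. D. Leshno (2016). "A Supply and Demand Framework for Two-Sided Matching Markets." *Journal of Political Economy* 124, 1235–1268.

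Che, Y.-K., J. Kim, and F. Kojima (2019). "Stable Matching in Large Economies." *Econometrica* 87, 65–110.

Doğan, B., K. Imamura, and M. B. Yenmez (2022). "Market Design with Deferred Acceptance: A Recipe for Policymaking." arXiv:2209.06777.

Ehlers, L., and M. B. Yenmez (2026). "Priority Blockers: Welfare and Incentives in Matching under General Constraints." arXiv:2609.25481.

Feder, T. (1995). *Stable Networks and Product Graphs.* Memoirs of the American Mathematical Society 555.

Fleiner, T. (2003). "A Fixed-Point Approach to Stable Matchings and Some Applications." *Mathematics of Operations Research* 28, 103–126.

Goldberg, A. V., and J. D. Hartline (2003). "Envy-Free Auctions for Digital Goods." *Proceedings of the 4th ACM Conference on Electronic Commerce.*

Greenberg, K., P. A. Pathak, and T. Sönmez (2023). "Redesigning the US Army's Branching Process: A Case Study in Minimalist Market Design." arXiv:2303.06564.

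Hashimoto, T. (2018). "The Generalized Random Priority Mechanism with Budgets." *Journal of Economic Theory* 177, 708–733.

Hatfield, J. W., S. D. Kominers, and A. Westkamp (2021). "Stability, Strategy-Proofness, and Cumulative Offer Mechanisms." *Review of Economic Studies* 88, 1457–1502.

Hatfield, J. W., and P. R. Milgrom (2005). "Matching with Contracts." *American Economic Review* 95, 913–935.

Hirata, D., and Y. Kasuya (2017). "On Stable and Strategy-Proof Rules in Matching Markets with Contracts." *Journal of Economic Theory* 168, 27–43.

Hirata, D., and Y. Kasuya (2026). "Strong Observable Substitutability and the Cumulative Offer Mechanism." arXiv:2608.27784.

Huang, C. (2021). "Unidirectional Substitutes and Complements." arXiv:2108.12572.

Kamada, Y., and F. Kojima (2018). "Stability and Strategy-Proofness for Matching with Constraints: A Necessary and Sufficient Condition." *Theoretical Economics* 13, 761–793.

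Kovalenkov, A. (2002). "Simple Strategy-Proof Approximately Walrasian Mechanisms." *Journal of Economic Theory* 103, 475–487.

Nguyen, T., and R. Vohra (2019). "Stable Matching with Proportionality Constraints." *Operations Research* 67, 1503–1519.

Schlegel, J. C. (2020). "Equivalent Choice Functions and Stable Mechanisms." *Games and Economic Behavior* 123, 41–53.

Subramanian, A. (1994). "A New Approach to Stable Matching Problems." *SIAM Journal on Computing* 23, 671–700.

## Appendix A: Proof of Theorem 1

Statement 2 implies statement 3 because ordinary branches are standard. Section A.1 shows that statement 1 implies statement 2. Section A.2 proves the final assertion for a policy that is not cascade-free, which shows that statement 3 implies statement 1.

### A.1 Sufficiency

Running a standard policy alongside a given one cannot increase any excess. The combined policy is therefore cascade-free, and it suffices to enforce a cascade-free policy.

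We use the following continuity fact. If economies with uniformly bounded marginal densities converge weakly, and cutoffs converge to $c$, then the associated pools converge weakly. Indeed, whether a type applies to $x$ is locally constant in the type and the cutoffs, except on the null set where some score equals its cutoff.

**Lemma 1.** *Fix an economy and cutoffs $c,c'$. Let $\ell$ be the mass of non-shadow types who are assigned an option at $c$ and none at $c'$. Then*
$$\|(L(c')-L(c))^+\|-\|(E(c')-E(c))^+\|\ \ge\ \ell+\eta K\,\|(c'-c)^+\|_1 .$$
*Moreover, $c\le c'$ implies $E(c)\le E(c')$.*

*Proof.* Higher cutoffs weakly worsen every assignment, which gives the last claim.

Write $E,E',L,L'$ for the four pools, and $W,W'$ for the regions of $X\times[0,1]$ below $c$ and $c'$. Say that a type *falls* if it strictly prefers its assignment at $c$ to its assignment at $c'$. We integrate $(L'-L)^+-(E'-E)^+$ over three regions.

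- On $W\cap W'$ we have $L=E$ and $L'=E'$, so the integrand is zero.
- On $W'\setminus W$ the integrand is $E'-(E'-E)^+=\min\{E,E'\}$. A falling type applies at both cutoffs to the option it had at $c$, and this application lies in $W'\setminus W$. So the integral is at least the mass of falling types.
- Outside $W'$ the integrand is $-(E'-E)^+$. An application in this region that is made at $c'$ but not at $c$ comes from a falling type who is assigned that option at $c'$. So the integral is at least minus the mass of falling types who are assigned an option at $c'$.

The total is at least the mass of types who are assigned an option at $c$ and none at $c'$. Shadows account for $\eta K\|(c'-c)^+\|_1$ of this mass. ∎

**Lemma 2.** *Every economy has clearing cutoffs $c$, and they satisfy $\hat c(E(c))=c$. They are unique if the policy is cascade-free.*

*Proof.* Let $F_x(c)$ be the mass assigned to $x$ at $c$, less $Q_x(E(c))$. This function is continuous, nonnegative when $c_x=0$, and nonpositive when $c_x=1$. By Brouwer's theorem, the projection of $c+F(c)$ onto $[0,1]^X$ has a fixed point, and there $F(c)=0$.

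At such a point, $C(E(c))$ and $E(c)_{>c}$ are top segments of the same pool with equal masses at every option. They are therefore equal, and $c$ clears. The shadows make $E(c)$ positive everywhere, so $\hat c(E(c))=c$.

Suppose that distinct vectors $c,c'$ both clear, with $c'_x>c_x$ for some $x$. Lemma 1 gives $e(E(c),E(c'))>0$. If $c\le c'$, this violates (i). Otherwise Lemma 1 also gives $e(E(c'),E(c))>0$, which violates (ii). ∎

**Lemma 3.** *If the policy is cascade-free, the leave-one-out mechanism has no priority reversal.*

*Proof.* Suppose that $\mu_k=x\succ_j\mu_j$ and $r_{jx}>r_{kx}$. Put $c=c^{-k}$ and $c'=c^{-j}$.

Since $x$ is available to $k$, the cell of $j$ at $x$ lies entirely above $c_x$. No option $x'\succeq_jx$ is available to $j$, so her cell at each such option lies entirely below $c'_{x'}$. In particular, $c'_x>c_x$.

Let $E$ and $L$ refer to the economy without $k$ in which the list of $j$ is cut off after $x$. All types of $j$ in this economy are assigned an option at $c$ and none at $c'$. Hence $\ell\ge w$ in Lemma 1.

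Set $D=E(c)$. Cutting the list of $j$ does not change the pool at $c$, so $R(D)=L(c)$.

Let $A$ be the pool of applications of $k$ that are accepted at $c'$, so that $\|A\|\le w$. Set $D'=E(c')+A$. Above $c'$, this pool agrees with the pool of the economy without $j$, which $c'$ clears. By Lemma 2 and (P2), $R(D')=L(c')$.

Adding $A$ raises the mass of new applications by at most $w$ in the move from $D$ to $D'$. It does not raise that mass in the reverse move. Lemma 1 therefore gives
$$e(D,D')\ge\eta K\|(c'-c)^+\|_1>0,\qquad e(D',D)\ge\eta K\|(c-c')^+\|_1 .$$
If $c\le c'$, then $D\le D'$ and (i) is violated. Otherwise (ii) is violated. ∎

Now let $c$ clear the economy that contains all cadets, and let $E$ be its pool. Define
$$\delta=N\max_i\|c^{-i}-c\|_\infty,\qquad n_0=m(2\delta+2).$$

**Lemma 4.** *For the leave-one-out allocation $\mu$, there is a pool $\tilde E\le2K$ such that $\|\tilde E-D(\mu)\|\le w(3n_0+\eta mN)$ and*
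$$\operatorname{gap}(\mu)\le2n_0+\eta mN+\frac1w\sum_x\big|Q_x(\tilde E)-Q_x(D(\mu))\big| .$$

*Proof.* Call a pair $(i,x)$ *close* if $Nc_x-\delta<r_{ix}\le Nc_x+\delta+1$. There are at most $n_0$ close pairs. If $(i,x)$ is not close, then either $x$ is available to $i$ and her cell lies above $c_x$, or $x$ is unavailable and her cell lies below $c_x$.

So all types of a cadet who is in no close pair are assigned $\mu_i$ at $c$. The shadows have total mass $w\eta mN$. Consequently,
$$\sum_x\big|\#\{i:\mu_i=x\}-Q_x(E)/w\big|\le2n_0+\eta mN .$$

Let $\tilde E$ equal $E$ above $c$ and $D(\mu)$ below $c$. By (P2), $Q(\tilde E)=Q(E)$, which gives the bound on the gap.

Above $c$, the pools $E$ and $D(\mu)$ differ only through the shadows and the cadets in close pairs. Such a cadet contributes at most $w$ to $E_{>c}$. To $D(\mu)_{>c}$ she contributes at most $w$ for her assignment and $w$ for each of her close pairs. Summing gives the bound on $\|\tilde E-D(\mu)\|$. ∎

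***Completion of the proof.*** Fix $K$ and $\eta$. We claim that $\delta/N\to0$, uniformly over priority orders and profiles.

Otherwise, take a sequence of markets and cadets $i$, with $N\to\infty$, along which $c$ and $c^{-i}$ converge to distinct limits and the full economies converge weakly. This is possible because the type space is compact. The economies without $i$ have the same limit, since $w\to0$. By the continuity fact and (P3), both limit vectors clear the limit economy. This contradicts Lemma 2.

The pools bounded by $2K$ form a weakly sequentially compact set. By (P3), there is thus a nondecreasing function $\omega$, with $\omega(\theta)\to0$ as $\theta\to0$, such that
$$\sum_x|Q_x(D)-Q_x(D')|\le\omega(\|D-D'\|)$$
on this set. By Lemma 4, the largest gap divided by $N$ has upper limit at most $\eta m+\omega(2\eta mK)/K$.

Letting $\eta$ tend to zero slowly enough as $N$ grows makes the gap $o(N)$. By Lemma 3, the mechanism is admissible for every $\eta$. ∎

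### A.2 Necessity

**Lemma 5.** *Let $S$ be a set of options, and let cadets $i_1,\dots,i_n$ be in increasing order of priority at every option of $S$. Suppose that profiles $P$ and $P'$ differ only in the reports of these cadets. Suppose also that, in both profiles, each of them ranks the options of $S$ above all other options and above $\emptyset$. Then every admissible mechanism satisfies*
$$\Pr\nolimits_{P}[\mu_{i_1}\in S]\le\Pr\nolimits_{P'}[\mu_{i_n}\in S].$$

*Proof.* Change the reports from $P$ to $P'$ one at a time, starting with $i_1$. By strategy-proofness, the probability that $i_j$ receives an option in $S$ does not fall when her own report changes. At each profile, whenever $i_j$ receives an option in $S$, so does $i_{j+1}$, because there is no priority reversal. Chaining these inequalities proves the lemma. ∎

Now fix a policy that is not cascade-free.

***Step 1: Choosing two pools.*** If (i) fails, choose $D\le D'$ with $e(D,D')>0$. If (i) holds, choose $D,D'$ with $e(D,D')>0$ and $e(D',D)>0$.

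Let $W,W'$ be the regions below $\hat c(D)$ and $\hat c(D')$. Put $U=W'\setminus W$ and $V=W\setminus W'$. Redefine $D'$ to equal $D$ on $W'$, and redefine $D$ to equal $D'$ on $V$.

By (P2), neither admitted pool changes, and the rejected pools are $D\mathbf 1_W$ and $D'\mathbf 1_{W'}$. The relation $D\le D'$ is preserved if it held. Neither excess decreases, as the integrand of $e(D,D')$ shows:

- On $U$, it changes from $\min\{D,D'\}$ to $D$.
- On $V$, it changes from a nonpositive value to zero.
- Elsewhere it is unchanged.

The argument for $e(D',D)$ is symmetric.

We now have $D=D'$ on $U\cup V$. Define
$$p=(D'-D)^+,\quad p'=(D-D')^+,\quad \alpha=\|p\|,\quad\alpha'=\|p'\|,\quad\beta=\|D\mathbf 1_U\|,\quad\beta'=\|D\mathbf 1_V\|.$$
The two excesses are $\beta-\alpha$ and $\beta'-\alpha'$.

If (i) fails, then $\alpha'=0$ and $\beta>\alpha$. Also $\alpha>0$, since $D\neq D'$. If (i) holds, then $\beta>\alpha>0$ and $\beta'>\alpha'>0$, since $\alpha=0$ or $\alpha'=0$ would give an amplified expansion.

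***Step 2: Reducing to one dimension.*** For $s\in[0,\alpha]$ and $u\in[0,\beta']$, let
$$E(s,u)=D\wedge D'+\frac s\alpha\,p+\frac u{\beta'}\,p',$$
where the last term is omitted if $\alpha'=0$. In that case, put $u(s)=0$.

If $\alpha'>0$, define $u(s)$ as the solution of
$$u=\|R(E(s,u))\mathbf 1_V\|.\tag{1}$$
The right side is continuous in $(s,u)$ and lies in $[0,\beta']$. By (i), raising $u$ by $\theta$ raises it by at most $\theta\alpha'/\beta'<\theta$. So the solution exists, is unique, and is continuous in $s$. Moreover, $u(0)=\beta'$ and $u(\alpha)=0$, because $E(0,\beta')=D$ and $E(\alpha,0)=D'$.

In both cases, the function
$$H(s)=\|R(E(s,u(s)))\mathbf 1_U\|$$
is continuous, with $H(0)=0$ and $H(\alpha)=\beta$. Let $s_0$ minimize $H(s)-s$ on $[0,\alpha]$. Then $H(s_0)-s_0\le0$ and $s_0<\alpha$. Put $\gamma=(\beta-\alpha)/5$.

***Step 3: The market.*** Add ordinary branches $y,z,y'$ with capacities
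$$q_y=H(s_0)+\alpha-s_0+\gamma,\qquad q_z=3\gamma,\qquad q_{y'}=\beta'.$$
Note that $q_y+q_z\le\alpha+4\gamma<\beta$. If $\alpha'=0$, nobody lists $y'$.

The table describes three profiles $P^0,P^1,P^2$. A *destination* is an option of the original policy.

| Group | Mass | List |
|---|---|---|
| Residents | $\lVert D\wedge D'\rVert$ | an option of the original policy; then $y,z$ if that application lies in $U$; or then $y'$ if it lies in $V$ and $\alpha'>0$ |
| Early feeders | $s_0$ | a destination |
| Late feeders | $\alpha-s_0$ | $y$ at $P^0$; $y$ and then a destination at $P^1,P^2$ |
| Switchers | $2\gamma$ | $z,y$ at $P^0,P^1$; $y,z$ at $P^2$ |
| Buffers | $\gamma$ | $y$ |
| Return feeders (if $\alpha'>0$) | $\beta'$ | $y'$; then, for a share $\alpha'/\beta'$ of them, a destination |

The residents' first choices and scores form the pool $D\wedge D'$. The destinations of the early and late feeders form the pool $p$, and those of the return feeders form $p'$. All other cadets list nothing. Below, "feeders" without qualification means early and late feeders.

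Branches $y$ and $z$ share a priority order. From lowest to highest, it ranks buffers, early feeders, late feeders, switchers and residents. At $y'$, return feeders rank below residents. We arrange the orders so that:

- the lowest feeders, of total mass $s$, have destination pool $(s/\alpha)p$;
- the lowest return feeders, of total mass $u$, have destination pool $(u/\beta')p'$.

These requirements can be met in the weak limit as $N\to\infty$, uniformly in $s$ and $u$. Choose $K$ larger than the total mass in the table and larger than $m\sup(D\vee D')$. Each cadet lists at most one option of the original policy.

At each original branch, allot the cells independently to these options and roles, with probabilities equal to the required average densities divided by $K$. Fill the remaining cells with cadets who list no option of that branch. Order the feeders at random, calling the lowest mass $s_0$ of them early, and order the return feeders at random. The law of large numbers gives the required limits, and we fix a sequence of realizations that has them.

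***Step 4: Allocations with a small gap.*** Consider individually rational allocations without priority reversals, at $P^0$ or at $P^2$, along a sequence with $N\to\infty$ and gap $o(N)$. Pass to a subsequence on which all pools and masses converge. Masses below are limits.

Let $s$ be the mass of feeders who apply to their destinations. Let $u$ be the mass of return feeders refused by $y'$. There are no priority reversals, so both sets consist of the lowest members of their groups. The pool at the original options therefore converges to $E(s,u)$.

At each option, the assigned cadets are the top applicants, and their mass converges to $Q_x(E(s,u))$. So the refused pool converges to $R(E(s,u))$. Since $p$ and $p'$ vanish on $U\cup V$, the refused mass in that region consists of residents.

If $\alpha'>0$, each resident who applies to $y'$ displaces one return feeder, so $u$ solves (1). In both cases, $u=u(s)$. Hence the residents who apply to $y$ have mass $H(s)$.

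*Claim A. At $P^0$, the lowest late feeder receives $y$ for all large $N$.*

Suppose that she does not, along a subsequence. Then no buffer receives $y$. So $y$ refuses a positive mass and is full.

At $P^0$ we have $s=s_0$. Residents and late feeders thus occupy at most $q_y-\gamma$ of $y$, and switchers occupy at least $\gamma$. These switchers were refused by $z$, so $z$ is also full.

Since $q_z$ exceeds the mass of all switchers, some resident holds $z$. She prefers $y$, and she outranks the switchers who hold it. This is a priority reversal.

*Claim B. At $P^2$, no switcher receives $y$ or $z$ for all large $N$.*

Consider any subsequence as above. If $s<\alpha$, some late feeder holds $y$. Then all switchers hold $y$, and so do all residents who apply to it. Thus
$$H(s)+2\gamma+\alpha-s\le q_y .$$
This says that $H(s)-s\le H(s_0)-s_0-\gamma$, contrary to the choice of $s_0$.

So $s=\alpha$, and a mass $\beta>q_y+q_z$ of residents applies to $y$. One of them receives neither $y$ nor $z$, and she outranks every switcher at both branches. Hence no switcher receives either.

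***Step 5: The lower bound.*** The two claims hold for every sequence with gap $o(N)$. So there is $\varepsilon>0$ such that, for all large $N$, their conclusions hold for every individually rational allocation without priority reversals whose gap is at most $2\varepsilon N$.

For any admissible mechanism,
$$
\begin{aligned}
\Pr\nolimits_{P^0}[\operatorname{gap}\le2\varepsilon N]
&\le\Pr\nolimits_{P^0}[\text{the lowest late feeder receives }y]\\
&\le\Pr\nolimits_{P^1}[\text{the highest late feeder receives }y]\\
&\le\Pr\nolimits_{P^1}[\text{the lowest switcher receives }y\text{ or }z]\\
&\le\Pr\nolimits_{P^2}[\text{the highest switcher receives }y\text{ or }z]\\
&\le\Pr\nolimits_{P^2}[\operatorname{gap}>2\varepsilon N].
\end{aligned}
$$
The first and last inequalities are Claims A and B. The second and fourth are Lemma 5, with $S=\{y\}$ and $S=\{y,z\}$. The third holds because there is no priority reversal.

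At one of $P^0$ and $P^2$, the gap therefore exceeds $2\varepsilon N$ with probability at least $1/2$. The expected gap at that profile is at least $\varepsilon N$. ∎

## Appendix B: Proof of Theorem 2

***Part 1.*** Excesses add, so the combined policy is one-for-one. It is then cascade-free, and the mechanism is admissible by Lemma 3.

Let $c$ clear the full economy. Fix a cadet $i$, put $c'=c^{-i}$, and let $E$ and $L$ refer to the economy without $i$. Let $A$ be the pool of applications of $i$ that are accepted at $c$. Set $D=E(c)+A$ and $D'=E(c')$.

As in Lemma 3, $R(D)=L(c)$ and $R(D')=L(c')$. Adding the inequalities of Lemma 1 for the two directions gives
$$\|R(D')-R(D)\|\ \ge\ \|D'-D\|-w+\eta K\|c'-c\|_1 .$$
The policy is one-for-one, so $\eta K\|c'-c\|_1\le w$. Hence $\delta\le1/\eta=\sqrt N$.

Also, $\sum_x|Q_x(D_1)-Q_x(D_2)|\le2\|D_1-D_2\|$ for any two pools, because $C(D)=D-R(D)$. Lemma 4 now gives
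$$\operatorname{gap}(\mu)\le8n_0+3\eta mN\le16m(\sqrt N+1)+3m\sqrt N\le35m\sqrt N .$$

***Part 2.*** Suppose that $e(D,D')+e(D',D)>0$ for the branch policy. With two copies, the move from $(D,D')$ to $(D',D)$ has this sum as its excess, and so does the reverse move. Condition (ii) fails, and Theorem 1 applies.

***Part 3.*** Let $K=1$. Give branches $a$ and $b$ capacity $2$ and floor $1/2$. They are one-for-one by Proposition 2, whose proof does not use this part. The capacities never bind, so each branch has $Q_1=d_1$ and $Q_0=\min\{d_0,d_1\}$. We measure these quantities in cadets.

Put $G=\lfloor\sqrt N/3\rfloor-2\ge0$. Suppose that, under the priority orders specified below, some deterministic admissible mechanism always has a gap of at most $G$. Define
$$k=G+1,\qquad M=4G+4,\qquad J=(k+1)M+G .$$
Then $2J+k=8G^2+27G+17\le9(G+2)^2\le N$.

There are $J$ *A-cadets*, who list $(a0,b1)$, and $J$ *B-cadets*, who list $(b0,a1)$. There are also $k$ *movers*, and all other cadets list nothing. Mover $j$ ranks below exactly $jM$ A-cadets at $a$, and above exactly $jM+2G+2$ B-cadets at $b$. At profile $P^j$, the first $j$ movers use the B-list and the others use the A-list.

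Let $n_A$ be the number of A-cadets who receive $a0$. Let $n_B$ be the number of B-cadets who do not receive $b0$. Whatever the movers report, the number assigned to $a0$ lies in $[n_A,n_A+k]$, and $\min\{d_{a0},d_{a1}\}$ lies in $[n_B,n_B+k]$. Hence
$$|n_A-n_B|\le G+k=2G+1.\tag{2}$$

*The two end profiles.* At $P^0$ we have $d_{a1}=n_B\le d_{a0}$. Write the number assigned to $a0$ as $n_B+g_1$. Then $d_{b1}=J+k-n_B-g_1$, and the number assigned to $b0$ is
$$J-n_B=\min\{J,\ J+k-n_B-g_1\}+g_2,$$
where $|g_1|+|g_2|\le G$.

If the second term attained the minimum, we would have $k=g_1-g_2\le G$, which is false. So $n_B=-g_2$, and $n_A\le n_B+g_1\le G$. Exchanging the roles of the branches shows that $J-n_A\le G$ at $P^k$.

*Induction.* We show that $n_A<(j+1)M$ at $P^j$. This holds for $j=0$. Suppose that $n_A<jM$ at $P^{j-1}$. Then some A-cadet who outranks mover $j$ does not receive $a0$, so neither does mover $j$.

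Let mover $j$ report $(a0,b0)$ instead. By strategy-proofness, she still does not receive $a0$. No A-cadet below her receives it either, so $n_A\le jM$. By (2), $n_B\le jM+2G+1$. Some B-cadet below her at $b$ therefore receives $b0$. There is no priority reversal, so she receives $b0$ too.

By strategy-proofness, she also receives $b0$ when she reports the B-list, that is, at $P^j$. All B-cadets above her then receive $b0$, so $n_B\le jM+2G+2$. By (2),
$$n_A\le jM+4G+3<(j+1)M.$$

At $P^k$ we obtain $n_A<(k+1)M=J-G$, a contradiction. So some gap exceeds $G$, and $G>\sqrt N/3-3$. ∎

## Appendix C: Proofs for Section 4

***The Army domain.*** Suppose that the pools chosen in Step 1 of Section A.2 have the following form at every two-price branch $b$ that they use.

- The base-price parts of $D$ and $D'$ are equal, are supported on $(1/2,1]$, and have mass greater than $q_b$.
- The increased-price parts are supported on $[0,1/2]$.

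The redefinition in Step 1 preserves this form. In the construction of Step 3, insert $b0$ immediately before $b1$ in every list that contains $b1$. All profiles used then belong to the Army domain.

In an allocation with gap $o(N)$, a positive mass of residents is refused $b0$. For large $N$, one of them outranks everyone whose list was changed, so no inserted option is assigned. The inserted applications lie below the policy's cutoff at $b0$, which exceeds $1/2$. By (P2), they do not change the admitted pool. Steps 4 and 5 therefore apply unchanged.

**Proof of Proposition 1.** Take a pool of the form just described with $d_{b1}=q_b$ at every branch. The policy admits a mass $\bar q$ at the increased price. Since $0<\bar q<\sum_bq_b$, there are distinct branches $a,b$ with $Q_{a1}>0$ and $Q_{b1}<q_b$. Choose $\theta$ with $0<\theta\le\min\{Q_{a1},\,q_b-Q_{b1}\}$.

Obtain $D'$ by deleting the rejected applications to $a1$. By (P2), the admitted pool does not change. Obtain $D$ from $D'$ by deleting a further mass $\theta$ of applications to $a1$. At $D$ the cap is still attained, because branch $b$ can absorb an additional mass $\theta$.

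In the move from $D$ to $D'$, admissions to $a1$ rise by at least $\theta$. Admissions to $a0$ therefore fall by at least $\theta$, and so do total admissions to the other increased-price options. The pools at those options do not change.

Thus a mass $\theta$ of new applications creates at least $2\theta$ new rejections, and (i) fails. The conclusion follows from Section A.2 and the preceding remark on the Army domain. ∎

**Proof of Proposition 2.** We use two observations.

First, every policy satisfies
$$e(D,D')-e(D',D)=\|C(D)\|-\|C(D')\|.$$

Second, suppose that an option admits its top applicants up to a quota, and that the quota changes from $q$ to $q'$ along with the pool. Then its excess is at most $(q-q')^+$. To see this, first change the pool at a fixed quota, and then change the quota.

Consider a branch $b$ with a floor, and suppose that $\tau=Q_{b1}(D')-Q_{b1}(D)\ge0$. Option $b1$ on its own is standard. By the first observation, its excess is at most $-\tau$ in the forward move and at most $0$ in the reverse move.

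The quota of $b0$ is $\min\{q_b-Q_{b1},\lambda_bQ_{b1}\}$, which changes by an amount between $-\tau$ and $\lambda_b\tau$. By the second observation, the branch's forward and reverse excesses are bounded by $(0,0)$ if this quota falls, and by $(-\tau,\lambda_b\tau)$ otherwise. The case $\tau\le0$ is symmetric.

So for each branch with a floor there is $\tau_b\ge0$ such that its pair of excesses is bounded by
$$(-\tau_b,\ \lambda_b\tau_b)\qquad\text{or}\qquad(\lambda_b\tau_b,\ -\tau_b).$$
The first bound applies in every expansion, so (i) always holds. If $\sigma_b\ge1/2$, then $\lambda_b\le1$, and the branch is one-for-one.

*Part 1.* Suppose that a move and its reverse are both amplified. Let $T_1$ and $T_2$ be the sums of $\tau_b$ over the branches with the first and the second bound. Let $\Lambda_1$ and $\Lambda_2$ be the largest values of $\lambda_b$ in these two disjoint groups. Standard branches contribute no positive excess, so both groups are nonempty and
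$$\Lambda_2T_2>T_1,\qquad\Lambda_1T_1>T_2 .$$
Hence $\lambda_a\lambda_b>1$ for two distinct branches, which is equivalent to $\sigma_a+\sigma_b<1$. Under the hypothesis of Part 1, the policy is therefore cascade-free, and Theorem 1 applies.

*Part 2.* Suppose that $\lambda_a\lambda_b>1$. Choose small $\theta_a,\theta_b>0$ such that $\lambda_a\theta_a>\theta_b$ and $\lambda_b\theta_b>\theta_a$, with $(1+\lambda_a)\theta_a\le q_a$ and $(1+\lambda_b)\theta_b\le q_b$.

Take pools of the form described at the start of this appendix, with no applications to other branches. In $D$, a mass $\theta_a$ applies to $a1$ and nobody applies to $b1$. In $D'$, a mass $\theta_b$ applies to $b1$ and nobody applies to $a1$.

The two excesses are $\lambda_a\theta_a-\theta_b>0$ and $\lambda_b\theta_b-\theta_a>0$. Since (i) holds, this pair is a valid choice in Step 1 of Section A.2. The conclusion follows, also on the Army domain. ∎
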